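# The Rahman polynomials are permanents: a short proof of the Iliev–Terwilliger theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev and Terwilliger showed that the Rahman polynomials give the inner products and the transition coefficients between two weight bases of an $\mathfrak{sl}_3(\mathbb C)$-module. We prove this by one counting argument. The inner product is a permanent, and the series defining the Rahman polynomial is, term by term, the inclusion–exclusion expansion of that permanent. The orthogonality relations and the seven-term recurrences follow in a few lines.

## 1. The theorem

Arrange four complex parameters in a table
$$\begin{pmatrix}p_{11}&p_{12}\\p_{21}&p_{22}\end{pmatrix}=\begin{pmatrix}p_1&p_2\\p_3&p_4\end{pmatrix},$$
with row sums $r_i$, column sums $c_j$, total $S$ and determinant $\Delta$. Assume that $p_{ij},r_i,c_j,S,\Delta$ are nonzero. These are exactly the quantities by which [IT] divides. For $i,j\in\{1,2\}$ put
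$$\omega_{ij}=\frac{r_ic_j}{p_{ij}S},\qquad \eta_i=\frac{p_{i1}p_{i2}S}{r_ic_1c_2},\qquad \tilde\eta_j=\frac{p_{1j}p_{2j}S}{c_jr_1r_2},$$
$$\vartheta=-\frac{c_1c_2}{\Delta},\qquad \tilde\vartheta=-\frac{r_1r_2}{\Delta},\qquad \nu=\vartheta\tilde\vartheta,\qquad \eta_0=\tilde\eta_0=\nu^{-1}.$$
Put $\omega_{ij}=0$ if $i=0$ or $j=0$, and let $U_{ij}=1-\omega_{ij}$ for $0\le i,j\le2$. These data satisfy the $3\times3$ identity
$$\nu\sum_{j=0}^2U_{ij}\,\tilde\eta_j\,U_{kj}=\frac{\delta_{ik}}{\eta_i}. \tag{1}$$
In [IT] this is left as a calculation. We verify it in the Appendix.

Fix $N\ge0$, and let $\mathbb I$ be the set of triples $m=(m_0,m_1,m_2)$ of nonnegative integers with sum $N$. We use multi-index notation, write $\binom Nm=N!/m!$, and set $(a)_h=a(a+1)\cdots(a+h-1)$. The **Rahman polynomials** [HR] are
$$P(m,n)=\sum_{|A|\le N}\frac{\prod_i(-n_i)_{a_{i+}}\ \prod_j(-m_j)_{a_{+j}}}{(-N)_{|A|}}\ \prod_{i,j}\frac{\omega_{ij}^{a_{ij}}}{a_{ij}!}. \tag{2}$$
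Here $i,j\in\{1,2\}$, and $A=(a_{ij})$ runs over nonnegative integer matrices, with row sums $a_{i+}$, column sums $a_{+j}$ and total $|A|$. This is the polynomial $P(m_1,m_2,n_1,n_2)$ of [IT], where $(t,u,v,w)=(\omega_{11},\omega_{21},\omega_{12},\omega_{22})$.

Let $V$ be the space of homogeneous polynomials of degree $N$ in $x_0,x_1,x_2$. As in [IT], define a symmetric bilinear form on $V$ and a second set of variables by
$$\langle x^m,x^{m'}\rangle=\delta_{mm'}\frac{m!\,\vartheta^N}{\tilde\eta^{m}},\qquad\qquad \tilde x_i=\tilde\vartheta\sum_{j=0}^2U_{ij}\,\tilde\eta_j\,x_j. \tag{3}$$

**Theorem** ([IT, Lemma 4.1, Theorems 5.3 and 5.1]). *For all $m,n,n'\in\mathbb I$,*
$$\langle\tilde x^n,\tilde x^{n'}\rangle=\delta_{nn'}\frac{n!\,\tilde\vartheta^N}{\eta^n}, \tag{a}$$
$$\langle x^m,\tilde x^n\rangle=N!\,\nu^N P(m,n), \tag{b}$$
$$\tilde x^n=N!\,\nu^N\sum_{m\in\mathbb I}P(m,n)\frac{\tilde\eta^m}{m!}\frac{x^m}{\vartheta^N},\qquad x^m=N!\,\nu^N\sum_{n\in\mathbb I}P(m,n)\frac{\eta^n}{n!}\frac{\tilde x^n}{\tilde\vartheta^N}. \tag{c}$$

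The proof is in Section 3. Section 4 deduces all the other theorems of [IT].

## 2. Earlier proofs and what is new

**The Lie-theoretic route.** Iliev and Terwilliger prove (a) using an antiautomorphism of $\mathfrak{sl}_3$, a separate computation of $\langle\tilde x_0^N,\tilde x_0^N\rangle$, and an induction with root vectors. They prove each half of (c) by three trinomial expansions, a factorial identity and a change of summation variables, and then deduce (b). Iliev [I] extends this proof to any number of variables. The recent superalgebra version [IZ] quotes [I] for (a).

**The generating-function route.** This is the shortest earlier route that I know. Each half of (c) amounts to the formula of Mizukawa and Tanaka [MT], which identifies (2) with a coefficient of Griffiths' generating function [G]. Direct proofs are in [M, §3] and, most briefly, in [DG, Proposition 1]. Both make two successive rounds of multinomial expansion, extract a coefficient and rearrange the factorials.

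Orthogonality, which given (c) is equivalent to (a), then needs a second argument. One can use another generating-function computation [G], [M, §2], symmetric powers of matrices [F], or oscillator representations [GVZ]. These arguments start from a generating function or a matrix element, so they do not remove the need to identify the series (2).

**What is new.** The statements are known, and the contribution is the proof. It has three simplifying features.

- One permanent formula gives both (a) and (b), and (b) gives both halves of (c) at once.
- The series (2) is read off directly. Its numerators and the factorials $a_{ij}!$ count rook placements. Up to sign, $1/(-N)_{|A|}$ is the proportion of permutations that contain a given placement.
- There is no generating function, multinomial theorem, shift of summation indices, induction or Lie theory.

Both tools are classical, and both are proved below in the form needed. The first is the permanent formula for the inner product of symmetric tensors [MN]. Diaconis and Griffiths [DG, §2.2] mention it when relating these polynomials to Fock space, but do not use it to obtain (2). The second is the rook expansion of Kaplansky and Riordan [KR], familiar from counting derangements. The splitting $U_{ij}=1-\omega_{ij}$ also occurs in the earlier proofs. To my knowledge, the rook count has not previously been used to prove the Theorem or the Mizukawa–Tanaka formula.

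## 3. Proof of the Theorem

Give the space $L$ of linear forms the symmetric bilinear form $(x_j,x_k)=\delta_{jk}\vartheta/\tilde\eta_j$. By (3) and (1),
$$(\tilde x_i,x_j)=\nu(1-\omega_{ij}),\qquad(\tilde x_i,\tilde x_k)=\delta_{ik}\tilde\vartheta/\eta_i. \tag{4}$$
For all $f_1,\dots,f_N,g_1,\dots,g_N\in L$ we have
$$\langle f_1\cdots f_N,\ g_1\cdots g_N\rangle=\sum_{\pi\in \mathfrak S_N}\prod_{k=1}^N(f_k,g_{\pi(k)}). \tag{5}$$
Indeed, both sides are multilinear, so we may take every factor to be one of the $x_j$. Then only the permutations that match equal variables contribute. There are none if the two monomials differ. If both monomials equal $x^m$, there are $m!$ of them, each contributing $\vartheta^N/\tilde\eta^m$. This agrees with (3).

**(a)** By (4) the $\tilde x_i$ are also orthogonal, so the same count in (5) gives (a).

**(b)** Take an $N\times N$ board whose rows are the factors of $\tilde x^n$ and whose columns are the factors of $x^m$. The $n_i$ rows labelled $\tilde x_i$ and the $m_j$ columns labelled $x_j$ form *block* $(i,j)$. Give each cell $z$ of this block the weight $\omega(z)=\omega_{ij}$. A *placement* is a set of cells (rooks), no two in the same row or column. Thus a permutation is a placement of size $N$, and a placement $R$ lies in $(N-|R|)!$ permutations. By (4) and (5),
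$$\frac{\langle\tilde x^n,x^m\rangle}{N!\,\nu^N}
=\frac1{N!}\sum_\pi\prod_{z\in\pi}\bigl(1-\omega(z)\bigr)
=\sum_R\frac{(N-|R|)!}{N!}\prod_{z\in R}\bigl(-\omega(z)\bigr)
=\sum_R\frac{\prod_{z\in R}\omega(z)}{(-N)_{|R|}}. \tag{6}$$

Only placements inside the blocks with $i,j\ge1$ contribute. We count those with $a_{ij}$ rooks in block $(i,j)$. Number the rooks within each block. Give them distinct rows with the correct labels and, independently, distinct columns with the correct labels. Then forget the numbering. Writing $[a]_h=a(a-1)\cdots(a-h+1)=(-1)^h(-a)_h$, the count is
$$\frac{\prod_i[n_i]_{a_{i+}}\prod_j[m_j]_{a_{+j}}}{\prod_{i,j}a_{ij}!}=\frac{\prod_i(-n_i)_{a_{i+}}\prod_j(-m_j)_{a_{+j}}}{\prod_{i,j}a_{ij}!}.$$
So (6) is the series (2).

**(c)** By (3) and (a), both $\{x^m\}$ and $\{\tilde x^n\}$ are orthogonal bases of $V$ with nonzero square norms. In any such basis $B$, we have $\xi=\sum_{b\in B}\langle\xi,b\rangle\, b/\langle b,b\rangle$. Substituting (b) gives both formulas. ∎

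## 4. The remaining theorems of [IT]

The deductions in this section follow [IT] and [I], shortened by (5).

Identify $3\times3$ matrices with operators on $L$ through the basis $x_0,x_1,x_2$, and let them act on $V$ as derivations. The Cartan subalgebras $H$ and $\tilde H$ of [IT] consist of the traceless operators that are diagonal in the bases $(x_j)$ and $(\tilde x_i)$ respectively. So $\{x^m\}$ and $\{\tilde x^n\}$ are their weight bases.

The orthogonal projections of $L$ onto $\mathbb Cx_j$ and $\mathbb C\tilde x_i$ act on $V$ as
$$D_j=x_j\frac{\partial}{\partial x_j},\qquad \tilde D_i=\tilde x_i\frac{\partial}{\partial\tilde x_i}.$$
The basis $\varphi,\phi$ of $H$ used in [IT] acts as $D_1-N/3,\ D_2-N/3$, and likewise for $\tilde H$.

Let $\beta^\dagger$ be the adjoint of $\beta$ on $L$. Explicitly, $\beta^\dagger=\tilde W\beta^{\mathsf T}\tilde W^{-1}$ with $\tilde W=\operatorname{diag}(\tilde\eta_0,\tilde\eta_1,\tilde\eta_2)$. This is the antiautomorphism of [IT].

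**Corollary.**

**(i)** ([IT, §§2, 4]) *The map $\dagger$ fixes $H$ and $\tilde H$ pointwise, and $\langle\beta\xi,\zeta\rangle=\langle\xi,\beta^\dagger\zeta\rangle$ for every matrix $\beta$ and all $\xi,\zeta\in V$.*

**(ii)** (Orthogonality, [IT, Theorem 1.1])
$$\sum_{m\in\mathbb I}\binom Nm\tilde\eta^mP(m,n)P(m,n')=\frac{\delta_{nn'}}{\binom Nn\nu^N\eta^n},$$
$$\sum_{n\in\mathbb I}\binom Nn\eta^nP(m,n)P(m',n)=\frac{\delta_{mm'}}{\binom Nm\nu^N\tilde\eta^m}.$$

**(iii)** ([IT, Theorem 5.2]) *With the commuting operators $D_j$, respectively $\tilde D_i$, substituted in (2),*
$$P(D,n)\,\tilde x_0^N=\tilde x^n,\qquad P(m,\tilde D)\,x_0^N=x^m.$$

**(iv)** (Recurrences, [IT, Theorem 6.1]) *Let $e_0,e_1,e_2$ be the unit vectors. For all $i,j$,*
$$m_jP(m,n)=\nu\tilde\eta_j\sum_{k,l=0}^2\eta_kU_{kj}U_{lj}\;n_l\,P(m,\,n+e_k-e_l),$$
$$n_iP(m,n)=\nu\eta_i\sum_{k,l=0}^2\tilde\eta_kU_{ik}U_{il}\;m_l\,P(m+e_k-e_l,\,n).$$
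*A term whose argument leaves $\mathbb I$ has coefficient zero. The three terms with $k=l$ combine, leaving seven terms.*

*Proof.* (i) An operator that is diagonal in an orthogonal basis is self-adjoint, which gives the first claim. For the second, take $\xi=f_1\cdots f_N$ and $\zeta=g_1\cdots g_N$. By the Leibniz rule and (5), both sides equal
$$\sum_\pi\sum_k(\beta f_k,g_{\pi(k)})\prod_{l\ne k}(f_l,g_{\pi(l)}).$$
In particular, $D_j$ and $\tilde D_i$ are self-adjoint on $V$.

In (ii)–(iv) we prove the first formula. The second follows by exchanging the roles of the two bases.

(ii) Pair the first formula of (c) with $\tilde x^{n'}$, and use (a), (b) and $\vartheta\tilde\vartheta=\nu$.

(iii) Since $P(m,Ne_0)=1$, part (b) gives
$$\langle x^m,P(D,n)\tilde x_0^N\rangle=P(m,n)\langle x^m,\tilde x_0^N\rangle=\langle x^m,\tilde x^n\rangle$$
for every $m$. The form is nondegenerate, so the two vectors are equal.

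(iv) By (4), $x_j=\vartheta\sum_k\eta_kU_{kj}\tilde x_k$. Hence
$$D_j\tilde x_l=\tilde\vartheta\,U_{lj}\tilde\eta_j\,x_j=\sum_kC_{kl}\,\tilde x_k,\qquad C_{kl}=(\nu\eta_kU_{kj})(\tilde\eta_jU_{lj}).$$
By the Leibniz rule, $D_j\tilde x^n=\sum_{k,l}C_{kl}\,n_l\,\tilde x^{n+e_k-e_l}$. Pair this with $x^m$, and use self-adjointness, $D_jx^m=m_jx^m$ and (b). ∎

**Remark.** The proofs never use the number of variables. They apply verbatim to any $(d+1)\times(d+1)$ matrix $U$ that satisfies (1) and has ones in row $0$ and column $0$. So they also prove Iliev's generalization [I, Lemma 4.1, Theorems 5.1 and 6.1].

## Appendix. The $3\times3$ data

Nothing here concerns the series (2). We check (1) and match (iv) with the tables of [IT]. For $i,j\in\{1,2\}$ and $i'=3-i$, the definitions give
$$\tilde\eta_j\,\omega_{ij}=\frac{p_{i'j}}{r_{i'}},\qquad U_{ij}=\frac{p_{ij}S-r_ic_j}{p_{ij}S}=\frac{(-1)^{i+j}\Delta}{p_{ij}S}. \tag{7}$$

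**Proof of (1).** The first formula in (7) gives
$$\sum_j\tilde\eta_j\omega_{1j}=\sum_j\tilde\eta_j\omega_{2j}=1,\qquad\sum_j\tilde\eta_j\omega_{1j}\omega_{2j}=\frac{c_1+c_2}{S}=1.$$
The second then gives
$$\tilde\eta_1+\tilde\eta_2-1=\tilde\eta_1U_{11}+\tilde\eta_2U_{12}=\frac{\Delta}{r_1r_2}\Bigl(\frac{p_{21}}{c_1}-\frac{p_{22}}{c_2}\Bigr)=-\frac1\nu,$$
so $\tilde\eta_0+\tilde\eta_1+\tilde\eta_2=1$ as well. Therefore the symmetric matrix $G_{ik}=\sum_j\tilde\eta_j(1-\omega_{ij})(1-\omega_{kj})$ is diagonal, with $G_{00}=1$.

Column $0$ of $G$ says that $\sum_jU_{ij}\tilde\eta_j=\delta_{i0}$. Transposing the table $(p_{ij})$ transposes $U$ and exchanges $\eta$ with $\tilde\eta$, so also $\sum_i\eta_iU_{ij}=\delta_{j0}$. Hence
$$\eta_kG_{kk}=\sum_i\eta_iG_{ik}=\tilde\eta_0U_{k0}=\nu^{-1},$$
which proves (1). ∎

**The recurrence coefficients.** By (7), $C_{kl}=\alpha_k\gamma_l$, where
$$j=1:\qquad\alpha=\Bigl(1,\ \frac{p_2r_2}{\Delta},\ -\frac{p_4r_1}{\Delta}\Bigr),\qquad\gamma=\frac{(p_1p_3S,\ p_3\Delta,\ -p_1\Delta)}{r_1r_2c_1},$$
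$$j=2:\qquad\alpha=\Bigl(1,\ -\frac{p_1r_2}{\Delta},\ \frac{p_3r_1}{\Delta}\Bigr),\qquad\gamma=\frac{(p_2p_4S,\ -p_4\Delta,\ p_2\Delta)}{r_1r_2c_2}.$$
The six numbers $\alpha_k\gamma_l\,n_l$ with $k\ne l$ are the coefficients of the shifted terms in [IT, Theorem 6.1(i), (ii)].

In [IT] the eigenvalue is written as $m_j-N/3$. Since $C$ is the matrix of a rank-one projection, it has trace $1$. The coefficient of the unshifted term is therefore
$$\sum_{k=0}^2C_{kk}n_k-\frac N3=\sum_{k=1}^2(C_{kk}-C_{00})\Bigl(n_k-\frac N3\Bigr),$$
as printed there. Exchanging $p_2$ and $p_3$ gives the tables of [IT, Theorem 6.1(iii), (iv)].
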